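\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\gf}{\gamma_f}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\wcol}{\operatorname{wcol}}
\newcommand{\WR}{\operatorname{WReach}}

\title{Tight distributed domination on sparse graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that on every class of bounded expansion whose subgraphs have edge density at most $d\ge1$, the dominating set problem admits a deterministic $(2\lfloor d\rfloor+1+\e)$-approximation in a constant number of rounds of the LOCAL model. The constant $2\lfloor d\rfloor+1$ is best possible for every real $d\ge 1$, and no $\e$ is needed if the fractional part of $d$ is smaller than $1/2$. In particular, the optimal ratio on graphs whose $1$-shallow minors have density at most an integer $\nabla_1$ is exactly $2\nabla_1+1$. This improves on the constant factor of Heydt et al.\ and on the recent ratio $2d+1+\e$ of Picavet. We also give a constant-round constant factor approximation for distance-$r$ domination with arbitrary vertex weights on all classes of bounded expansion.
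\end{abstract}

\section{Introduction}

A set $D$ of vertices dominates a graph $G$ if it meets the closed neighborhood of every vertex. We write $\gamma(G)$ for the minimum size of such a set and $\gf(G)\le\gamma(G)$ for the optimum of the linear relaxation. On sparse graphs the relaxation can be rounded at a constant loss. If $\nabla_0(G)$ denotes the largest ratio of edges to vertices in a subgraph of $G$, then $\nabla_0(G)\le k$ for an integer $k$ implies $\gamma(G)\le(2k+1)\gf(G)$~\cite{BU,Dvo19}.

We are interested in the ratios that deterministic algorithms can reach in a constant number of rounds of the LOCAL model. On general graphs no constant ratio is possible~\cite{KMW}, and Dory et al.~\cite{DGI} showed that this remains so for arboricity two. A bound on $\nabla_0$ alone is therefore not enough.

For planar graphs, Lenzen et al.~\cite{LPW} obtained the ratio $130$. It was lowered to $52$ by Wawrzyniak~\cite{Waw14}, to $11+\e$ by Heydt et al.~\cite{HKOSV}, to $8+\e$ by Wawrzyniak~\cite{Waw26} and to $7+\e$ by Amiri and Siebertz~\cite{AS}. Amiri, Siebertz and Wawrzyniak~\cite{ASW} finally reached $7$, which matches the lower bound of Hilke et al.~\cite{HLS}. More generally, they achieve the ratio $2a+1$ when all minors of the input have edge density at most $a$, and they need only short messages.

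Beyond excluded minors, Czygrinow et al.~\cite{CHWW} gave a constant ratio for graphs excluding a topological minor. The main theorem of Heydt et al.~\cite{HKOSV} extends this to graphs whose $1$-shallow minors have density at most $\nabla_1$, and hence to all classes of bounded expansion, with ratio $\nabla_1^{\Oof(\nabla_1^2)}$. The best known bound in this generality is due to Picavet~\cite{Pic}. For graphs with bounded $\nabla_1$ and $\nabla_0\le d$, he computes a dominating set of size at most $(2d+1+\e)\gamma(G)$. Powers of paths rule out every ratio below $2\lfloor d\rfloor+1$~\cite{AS,Pic}. This leaves a gap of $\e$ when $d$ is an integer, and a gap of up to $2$ when it is not.

Less is known for distance-$r$ domination. On classes of bounded expansion, Amiri et al.~\cite{AORS} gave a constant factor approximation in $\Oof(\log n)$ rounds. Constant-round algorithms are known under further assumptions, such as high girth~\cite{AW} or an excluded $K_{2,t}$ minor~\cite{CHW}. For weighted domination, the constant-round algorithms of~\cite{ASW} need an excluded minor and bounded integer weights, while the running time in~\cite{DGI} grows with the maximum degree.

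\section{Our contribution}

We show that the lower bound is the truth for every density. Our hypothesis is a bound on the weak $2$-coloring number $\wcol_2(G)$, defined in Section~\ref{sec:prelim}. It is strictly weaker than a bound on $\nabla_1(G)$.

\begin{theorem}\label{thm:main}
Let $d\ge1$ be a real number, let $c$ be an integer and let $\e>0$. There exists a deterministic LOCAL algorithm that computes in a constant number of rounds, for every graph $G$ with $\nabla_0(G)\le d$ and $\wcol_2(G)\le c$, a dominating set of size at most
\begin{enumerate}
\item[(i)] $(2\lfloor d\rfloor+1)\,\gf(G)$, if $d-\lfloor d\rfloor<1/2$;
\item[(ii)] $(2\lfloor d\rfloor+1+\e)\,\gf(G)$, otherwise.
\end{enumerate}
\end{theorem}

For every integer $k\ge1$, no deterministic constant-round algorithm has a ratio below $2k+1$ on the $k$th powers of paths, even when compared with $\gamma$~\cite[Theorem~8.7]{AS}. These graphs have pathwidth at most $k$, so $\nabla_0\le\nabla_1\le k$, and their natural order shows that $\wcol_2\le 2k+1$. Hence the constant $2\lfloor d\rfloor+1$ cannot be lowered for any $d\ge1$ and $c\ge2\lfloor d\rfloor+1$. In the setting of the main theorem of Heydt et al., we obtain the exact answer.

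\begin{corollary}\label{cor:nabla}
Let $\nabla_1\ge1$ be an integer. On graphs with $\nabla_1(G)\le\nabla_1$, a dominating set of size at most $(2\nabla_1+1)\gf(G)$ can be computed deterministically in a constant number of rounds, and no smaller ratio is possible.
\end{corollary}

Theorem~\ref{thm:main} is new even for planar graphs. Those of girth at least $g$ satisfy $\nabla_0\le g/(g-2)$, so we get the ratio $3+\e$ for girth at least five and the optimal ratio $3$ for girth at least seven. The bound of~\cite[Theorem~C]{ASW} is $3+4/(g-2)$. Unlike~\cite{ASW}, we make no attempt to keep messages short.

The first phase of our algorithm also handles weights and larger distances. We write $\gf^r(G,w)$ for the optimum of the linear relaxation of distance-$r$ domination with vertex weights $w$.

\begin{theorem}\label{thm:distance}
For all integers $r,c\ge1$ there exist a constant $C$ and a deterministic LOCAL algorithm that computes in $\Oof(r)$ rounds, for every graph $G$ with $\wcol_{2r}(G)\le c$ and arbitrary positive weights $w$, a distance-$r$ dominating set of weight at most $C\gf^r(G,w)$.
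\end{theorem}

This applies to every class of bounded expansion and every $r$. For $r=1$, weights do not change the optimal constant at integer densities.

\begin{theorem}\label{thm:weighted}
Let $k,c\ge1$ be integers and let $\e>0$. There exists a deterministic LOCAL algorithm that computes in a constant number of rounds, for every graph $G$ with $\nabla_0(G)\le k$ and $\wcol_2(G)\le c$ and arbitrary positive weights $w$, a dominating set of weight at most $(2k+1+\e)\gf^1(G,w)$.
\end{theorem}

Table~\ref{tab} compares these results with earlier ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Setting (bounded $\nabla_1$, integer $k\ge1$) & Lower bound & Previous upper bound & Our upper bound\\
\hline
$\nabla_0\le k$ & $2k+1$ & $2k+1+\e$ \cite{Pic} & $2k+1$\\
$\nabla_0\le d$, where $k<d<k+\frac12$ & $2k+1$ & $2d+1+\e$ \cite{Pic} & $2k+1$\\
$\nabla_0\le d$, where $k+\frac12\le d<k+1$ & $2k+1$ & $2d+1+\e$ \cite{Pic} & $2k+1+\e$\\
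$\nabla_0\le k$, arbitrary weights & $2k+1$ & & $2k+1+\e$\\
\hline
\end{tabular}
\caption{Ratios of deterministic constant-round algorithms. The previous upper bounds are relative to $\gamma$, and ours are relative to the fractional optimum.}
\label{tab}
\end{table}

We now outline the algorithm behind Theorem~\ref{thm:main}, which has three phases.

The first phase finds the \emph{forced sets}, which are intersections of neighborhoods that a solution can avoid only at a high cost. They yield a set $R$ of vertices to be dominated, such that every vertex dominates only boundedly many vertices of $R$. The idea of selecting vertices whose neighborhood is hard to dominate comes from~\cite{LPW,HKOSV}. Picavet~\cite{Pic} extended it to common neighborhoods, and forced sets are a weighted distance-$r$ version of his hyperedges. The set $R$ resembles a domination core~\cite{Drange}. Our analysis uses weak coloring numbers, as in~\cite{Dvo13}, and the absence of long semi-ladders, as in~\cite{FPST}.

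In the second phase, the algorithms of~\cite{HKOSV,AS,Pic} solve a linear program and round it. We instead peel off vertices of degree at most $\lfloor2d\rfloor$ and build a dual solution along the way, following the local ratio method~\cite{BE}. The floor in our ratio comes from the fact that degrees are integers.

The third phase selects the dominating set by going through the layers backwards. If $\lfloor2d\rfloor$ is even, we show that the selection saves enough to pay for all errors of the earlier phases. The principle of paying for errors with a saving is taken from~\cite{ASW}, where it is applied to the rounding of a linear program. If $\lfloor2d\rfloor$ is odd, we use the weak coloring algorithm of Naor and Stockmeyer~\cite{NS}, which serves a similar purpose on graphs of odd maximum degree in~\cite{APRSU}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and undirected, and $V=V(G)$. We write $N_r[u]$ for the ball of radius $r$ around $u$, $N[u]$ for $N_1[u]$, and $N[A]$ for $\bigcup_{u\in A}N[u]$. For $x\in\mathbb R^V$ and $A\subseteq V$, let $x(A)=\sum_{v\in A}x_v$. For positive weights $w$, let $w(x)=\sum_v w(v)x_v$ and $w(A)=\sum_{v\in A}w(v)$. For $t>0$, the \emph{truncated weights} are $w_t(v)=\min\{w(v),t\}$. For nonempty $S$, let $m(S)=\min_{v\in S}w(v)$. A vertex of $S$ of weight $m(S)$ is a \emph{cheapest} vertex of $S$.

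In the LOCAL model, vertices have unique identifiers and exchange messages of arbitrary size in synchronous rounds. Each vertex knows its weight and the fixed parameters. All ties are broken by identifiers.

We write $\nabla_r(G)$ for the largest edge density of a minor of $G$ whose branch sets have radius at most $r$. A class has \emph{bounded expansion} if each $\nabla_r$ is bounded on it. Given a linear order on $V$, let $\WR_r[v]$ be the set of vertices $a$ for which some $v$--$a$ path of length at most $r$ has $a$ as its smallest vertex. The \emph{weak $r$-coloring number} $\wcol_r(G)$ is the minimum over all orders of $\max_v|\WR_r[v]|$.

By a theorem of Zhu~\cite{Zhu}, $\wcol_r(G)$ is bounded by a function of $r$ and $\nabla_{r-1}(G)$. Thus Theorem~\ref{thm:main} implies Corollary~\ref{cor:nabla}. In the other direction, subdividing each edge of a clique twice gives graphs with $\wcol_2\le4$ and unbounded $\nabla_1$.

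We use two further results. The first is the skew version of Bollob\'as's inequality.

\begin{lemma}[Frankl~\cite{Frankl}]\label{lem:skew}
Let $A_1,\dots,A_n$ be sets of size at most $s$ and let $B_1,\dots,B_n$ be sets of size at most $t$. If $A_i\cap B_i=\emptyset$ for all $i$ and $A_i\cap B_j\ne\emptyset$ for all $i<j$, then $n\le\binom{s+t}{s}$.
\end{lemma}

\begin{lemma}[Naor and Stockmeyer~\cite{NS}]\label{lem:NS}
If all degrees of a graph are odd and at most $p$, then its vertices can be colored black and white so that every vertex has a neighbor of the other color, deterministically and in a number of rounds depending only on $p$.
\end{lemma}

Next we decompose all balls into a few shared pieces. The decomposition is used only in the analysis.

\begin{lemma}\label{lem:bricks}
Let $\wcol_{2r}(G)\le c$ and $b=(r+1)c$. There is a directed graph (with loops), whose nodes $\beta$ we call \emph{bricks}, together with nonempty sets $V_\beta\subseteq V$, such that
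\begin{enumerate}
\item every vertex lies in at most $b$ of the sets $V_\beta$, and every brick has out-degree at most $b$;
\item every vertex $u$ \emph{uses} at most $b$ bricks, and $N_r[u]$ is the union of their sets $V_\beta$;
\item if $u$ uses $\alpha$ and $\beta$, possibly equal, then $\alpha\to\beta$ or $\beta\to\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an order witnessing $\wcol_{2r}(G)\le c$. The bricks are the pairs $(a,j)$ with $a\in V$ and $0\le j\le r$. Let $V_{(a,j)}=\{v:a\in\WR_j[v]\}$, and put $(a,j)\to(a',j')$ whenever $a'\in\WR_{2r}[a]$. The first item follows.

For each $a\in\WR_r[u]$, the vertex $u$ uses $(a,r-i)$, where $i$ is minimal with $a\in\WR_i[u]$. Clearly $V_{(a,r-i)}\subseteq N_r[u]$. Conversely, every $v\in N_r[u]$ lies in the set of a used brick: take for $a$ the smallest vertex of a shortest $u$--$v$ path. Finally, if $a,a'\in\WR_r[u]$ and $a'\le a$, then joining the two paths at $u$ shows that $a'\in\WR_{2r}[a]$.
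\end{proof}

\section{Phase 1: Preprocessing}\label{sec:phase1}

We fix a graph $G$ with $\wcol_{2r}(G)\le c$, positive weights $w$, and the bricks and the constant $b$ of Lemma~\ref{lem:bricks}. We also fix a set $U\subseteq V$ of \emph{demands}, where each vertex knows whether it is a demand. A set $Z$ \emph{covers} a demand $u$ if it meets $N_r[u]$. A \emph{fractional cover} is a vector $x\ge0$ with $x(N_r[u])\ge1$ for all $u\in U$, and $\tau$ denotes the minimum of $w(x)$ over all fractional covers.

\subsection{Forced sets}

For $S\subseteq V$, let $U(S)=\{u\in U:S\subseteq N_r[u]\}$. Any vertex of $S$ covers all these demands. We ask how expensive it is to cover them without $S$.

\begin{definition}
Let $K\ge1$ be an integer. A nonempty set $S\subseteq V$ is \emph{forced} if no set $Z\subseteq V\setminus S$ with $w_{m(S)}(Z)\le K\,m(S)$ covers $U(S)$. We write $\Kk$ for the family of inclusion-minimal forced sets.
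\end{definition}

The ball of every demand is forced, so it contains a member of $\Kk$. Hence a set that meets all members of $\Kk$ covers $U$. A demand $u$ can list the members of $\Kk$ inside $N_r[u]$ in $\Oof(r)$ rounds, because they depend only on the vertices within distance $3r$ of $u$.

The next lemma is where sparsity enters. It will show that the forced sets missed by a solution can be hit at a small extra cost.

\begin{lemma}\label{lem:repair}
Let $x\in\mathbb R_{\ge0}^V$ and $\delta,M>0$. There is a set $A\subseteq V$ with $w(A)\le\frac{b^3}{\delta M}\,w(x)$ and the following property. If $S$ is nonempty and $A$ contains no cheapest vertex of $S$, then some $Z\subseteq V\setminus S$ with $w_{m(S)}(Z)\le b(b+M)\,m(S)$ covers all $u\in U(S)$ with $x(N_r[u]\setminus S)\ge\delta$.
\end{lemma}

\begin{proof}
For a brick $\beta$ let $\mu(\beta)=\frac b\delta\sum_{v\in V_\beta}w(v)x_v$. Call a brick $\alpha$ \emph{heavy} if $\sum_{\beta\to\alpha}\mu(\beta)\ge M\,m(V_\alpha)$. Let $A$ consist of one cheapest vertex of $V_\alpha$ for each heavy $\alpha$. By the first item of Lemma~\ref{lem:bricks},
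\[
w(A)\le\frac1M\sum_\alpha\sum_{\beta\to\alpha}\mu(\beta)\le\frac bM\sum_\beta\mu(\beta)\le\frac{b^3}{\delta M}\,w(x).
\]

Let $S$ be as in the statement, let $v$ be a cheapest vertex of $S$, and let $t=m(S)$. Call a brick $\beta$ \emph{useful} if $x(V_\beta\setminus S)\ge\delta/b$. A cheapest vertex of $V_\beta\setminus S$ then has weight at most $\mu(\beta)$. We build $Z$ by treating each of the at most $b$ bricks $\alpha$ with $v\in V_\alpha$.

If $V_\alpha\not\subseteq S$, we add one vertex of $V_\alpha\setminus S$, at truncated weight at most $t$. If $V_\alpha\subseteq S$, then $m(V_\alpha)=t$, so $\alpha$ is not heavy by the assumption on $S$. In this case we add a cheapest vertex of $V_\beta\setminus S$ for every useful $\beta$ with $\alpha\to\beta$ or $\beta\to\alpha$. The bricks with $\alpha\to\beta$ contribute truncated weight at most $bt$, and those with $\beta\to\alpha$ contribute less than $Mt$. In total, $w_t(Z)\le b(b+M)t$.

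Now let $u\in U(S)$ satisfy $x(N_r[u]\setminus S)\ge\delta$. Then $u$ uses a brick $\alpha$ with $v\in V_\alpha$, and it uses a useful brick $\beta$. These two are joined by an arc, so $Z$ meets $V_\alpha$ or $V_\beta$. Hence $Z$ covers $u$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $0<\eta\le1/2$ and $K\ge b(b+b^3/\eta^2)$, and put $W=(2K)^{\binom{2b}{b}}$.
\begin{enumerate}
\item There is a vector $y\ge0$ with $w(y)\le(1+3\eta)\tau$ and $y(S)\ge1$ for all $S\in\Kk$.
\item For every vertex $v$ we have $\sum_{S\in\Kk,\,v\in S}m(S)\le W\,w(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be an optimal fractional cover. Lemma~\ref{lem:repair} with $\delta=\eta$ and $M=b^3/\eta^2$ gives a set $A$ with $w(A)\le\eta\tau$. If $S$ is forced and $x(S)\le1-\eta$, then $x(N_r[u]\setminus S)\ge\eta$ for all $u\in U(S)$, so $A$ must meet $S$. Thus $y=x/(1-\eta)+\mathbf 1_A$ proves the first item.

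For the second item, call a nonempty set \emph{closed} if it is the intersection of one or more balls $N_r[u]$ with $u\in U$. Every forced set $S$ is closed. Indeed, $U(S)$ is nonempty, and a vertex outside $S$ lying in all the corresponding balls would cover $U(S)$ at truncated weight at most $m(S)$.

Chains of closed sets are short. Given closed sets $C_0\subsetneq\dots\subsetneq C_n$, choose for each $i\ge1$ a vertex $v_i\in C_i\setminus C_{i-1}$ and a demand $u_i$ whose ball contains $C_{i-1}$ but not $v_i$. Then $v_i\in N_r[u_j]$ for $i<j$. We apply Lemma~\ref{lem:skew} to the set of bricks containing $v_i$ and the set of bricks used by $u_i$, and obtain $n\le\binom{2b}b$.

For a closed set $C$, let $h(C)$ be the largest such $n$ with $C_0=C$, and let $f(C)$ be the sum of $m(S)$ over all $S\in\Kk$ with $S\supseteq C$. We prove by induction on $h(C)$ that
\begin{equation}\label{eq:branch}
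f(C)\le(2K)^{h(C)}m(C).
\end{equation}
If $C$ is forced, then only $S=C$ can contribute, and we are done. This includes the case $h(C)=0$, where $C$ is a ball.

Otherwise let $t=m(C)$, and let $Z\subseteq V\setminus C$ cover $U(C)$ with $w_t(Z)\le Kt$. Apply Lemma~\ref{lem:repair} to the weights $w_t$, with $x=\mathbf 1_Z$, $\delta=1$ and $M=b^3$. We get a set $A$ with $w_t(A)\le Kt$. We claim that every forced $S\supseteq C$ meets $Z'=(Z\cup A)\setminus C$.

Suppose that $S$ is disjoint from $Z$. Since $Z$ covers $U(S)\subseteq U(C)$ and $S$ is forced, we must have $m(S)<t$. So passing from $w$ to $w_t$ changes neither the cheapest vertices of $S$ nor the fact that $S$ is forced. By Lemma~\ref{lem:repair}, $A$ contains a cheapest vertex of $S$. Its weight is less than $t$, so it lies outside $C$. This proves the claim.

For $a\in Z'$, let $C_a$ be the smallest closed set containing $C\cup\{a\}$, and ignore $a$ if there is none. Then $h(C_a)<h(C)$ and $m(C_a)\le w_t(a)$, and every forced set containing $C\cup\{a\}$ contains $C_a$. Therefore
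\[
f(C)\le\sum_{a}f(C_a)\le(2K)^{h(C)-1}w_t(Z')\le(2K)^{h(C)}t,
\]
which is \eqref{eq:branch}. The second item follows by taking for $C$ the smallest closed set containing $v$. If there is none, the sum is empty.
\end{proof}

\subsection{Distance-$r$ domination}

Theorem~\ref{thm:distance} is the case $U=V$ of the following corollary.

\begin{corollary}\label{cor:constant}
A set that covers $U$ and has weight at most $C\tau$ can be computed in $\Oof(r)$ rounds, where $C\ge1$ depends only on $r$ and $c$.
\end{corollary}

\begin{proof}
Let $\eta=1/2$ and $K=b(b+4b^3)$. Select one cheapest vertex of every $S\in\Kk$. By Lemma~\ref{lem:kernel}, the selected set has weight at most
\[
\sum_{S\in\Kk}m(S)\le\sum_{S\in\Kk}m(S)\,y(S)=\sum_vy_v\sum_{S\in\Kk,\,v\in S}m(S)\le W\,w(y)\le3W\tau.\qedhere
\]
\end{proof}

\subsection{Reduction to bounded degree}

From here until the end of Section~\ref{sec:odd} we have $r=1$, $w\equiv1$, $U=V$ and $\nabla_0(G)\le d$.

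Replacing the neighborhoods by $\Kk$ may increase the optimum by a small fraction, which we cannot afford in part (i) of Theorem~\ref{thm:main}. We therefore keep a subset $R$ of the original demands. The resulting error is measured against a set $H$ that we may choose later, and $H$ can be much smaller than a dominating set.

\begin{lemma}\label{lem:core}
For every integer $\ell\ge0$ and every $0<\xi\le1$ there is a constant $\Delta=\Delta(c,d,\ell,\xi)$ such that we can compute in a constant number of rounds a set $R\subseteq V$ with the following properties.
\begin{enumerate}
\item We have $|N[v]\cap R|\le\Delta$ for all $v\in V$. In particular, $|R|\le\Delta\gf(G)$.
\item Let $H\subseteq V$ satisfy $|N[v]\cap(R\setminus N[H])|\le\ell$ for all $v\in V$. Given $H$, we can compute in a constant number of rounds a set $H^+$ with $|H^+|\le\xi|H|$, such that $D\cup H^+$ dominates $G$ whenever $D\supseteq H$ dominates $R$.
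\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the constant of Corollary~\ref{cor:constant}. Put $M=\lceil4b^3C/\xi\rceil$ and $K=b(b+M)+\ell$. By Lemma~\ref{lem:kernel} with $\eta=1/2$, every vertex lies in at most $W$ members of $\Kk$. Let $\Kk_0$ consist of the members of $\Kk$ that are closed neighborhoods, and let $\Kk_1=\Kk\setminus\Kk_0$. Let $R_0$ contain, for each $S\in\Kk_0$, one vertex $u$ with $N[u]=S$.

For $S\in\Kk_1$, choose an inclusion-minimal set $F_S=\{u_1,\dots,u_n\}\subseteq U(S)$ that cannot be dominated by $K$ or fewer vertices outside $S$. By minimality, for each $i$ some set $Z_i\subseteq V\setminus S$ of size at most $K$ dominates $F_S\setminus\{u_i\}$ but not $u_i$. Lemma~\ref{lem:skew}, applied to the bricks meeting $Z_i$ and the bricks used by $u_i$, gives $|F_S|\le Q:=\binom{bK+b}{b}$. We define
\begin{align*}
R_1&=\textstyle\bigcup_{S\in\Kk_1}F_S, & \Gamma&=\lceil32dQW/\xi\rceil,\\
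H_0&=\{v:|N[v]\cap R_1|>\Gamma\}, & R&=(R_0\cup R_1)\setminus N[H_0].
\end{align*}
Then $|N[v]\cap R|\le\Delta:=W+\Gamma$ for all $v$. Summing the constraints of the linear relaxation over $R$ gives $|R|\le\Delta\gf(G)$.

Now let $H$ be given and put $H^*=H\cup H_0$. Lemma~\ref{lem:repair} with $x=\mathbf 1_{H^*}$ and $\delta=1$ yields a set $A$ with $|A|\le\frac{\xi}{4C}|H^*|$. We claim that $H^*\cup A$ meets every $S\in\Kk_1$. Suppose it misses $S$. Then the vertices of $F_S\cap N[H^*]$ are dominated by at most $b(b+M)$ vertices outside $S$. The other vertices of $F_S$ lie in $N[v]\cap(R\setminus N[H])$ for any $v\in S$, so there are at most $\ell$ of them. Each has a dominator outside $S$, because $S$ is not a closed neighborhood. So at most $K$ vertices outside $S$ dominate $F_S$, a contradiction.

The claim gives $|R_1|\le Q|\Kk_1|\le2QW|H^*|$. Counting edges in $G[H_0\cup R_1]$, we get $\Gamma|H_0|\le2d(|H_0|+|R_1|)$. As $\Gamma\ge4d$, it follows that
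\[
|H_0|\le\frac{4d}{\Gamma}|R_1|\le\frac\xi4|H^*|,
\]
and in particular $|H^*|\le2|H|$.

Let $U'$ be the set of vertices $u\notin N[H^*]$ such that $N[u]$ contains a member of $\Kk_1$. By the claim, $A$ dominates $U'$. Corollary~\ref{cor:constant}, with demand set $U'$, computes a set $A'$ that dominates $U'$ and has size at most $C|A|\le\frac\xi4|H^*|$. Thus $H^+=H_0\cup A'$ has size at most $\xi|H|$.

Finally, let $D\supseteq H$ dominate $R$, and let $u\in V$. If $N[u]$ contains a member of $\Kk_1$, then $H^*\cup A'$ dominates $u$. Otherwise $N[u]\supseteq N[u']$ for some $u'\in R_0$. Since $D\cup H_0$ dominates $u'$, it dominates $u$.
\end{proof}

\section{Phase 2: Peeling and prices}\label{sec:phase2}

We fix the following notation:
\[
k=\lfloor d\rfloor,\qquad p=2k+1,\qquad q=\lfloor2d\rfloor\in\{2k,2k+1\},\qquad \rho=\frac{2d}{q+1}<1.
\]
Let $R$ and $\Delta$ be given by Lemma~\ref{lem:core}. This phase has two parameters, an integer $T\ge2$ and a real number $0<\theta<1$. They will be chosen in the third phase, together with $\ell$ and $\xi$.

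\subsection{Layers}

We maintain a set $U_i$ of remaining demands and a set $X_i$ of vertices that dominate many of them. Starting with $U_1=R$, we define for $i=1,\dots,T$:
\begin{itemize}
\item $X_i=\{v\in V:|N[v]\cap U_i|>p\}$;
\item $J_i$ is the graph on $X_i\cup U_i$ formed by the edges of $G$ with one end in $X_i$ and the other in $U_i$;
\item the \emph{layer} $L_i$ is the set of vertices of $U_i$ with degree at most $q$ in $J_i$, and $U_{i+1}=U_i\setminus L_i$.
\end{itemize}
Note that $X_1\supseteq X_2\supseteq\cdots$, and that $X_i$ and $U_i$ may intersect.

\begin{lemma}\label{lem:layers}
We have $|U_{i+1}|\le\rho|U_i|$. Moreover, every $u\in L_i$ satisfies the following.
\begin{enumerate}
\item If $q=2k$, then $u\notin X_i$ and $|N[u]\cap X_i|\le2k$.
\item If $q=2k+1$, then $|N[u]\cap X_i|\le p+1$. In case of equality, $u\in X_i$, the degree of $u$ in $J_i$ is $p$, and $N[u]\cap X_i$ is the closed neighborhood of $u$ in $J_i$.
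\end{enumerate}
\end{lemma}

\begin{proof}
A vertex of $X_i\setminus U_i$ has degree at least $p+1\ge q+1$ in $J_i$. Hence all vertices of $J_i$ outside $L_i$ have degree at least $q+1$. The average degree of $J_i$ is at most $2d$, so $|L_i|\ge(1-\rho)|V(J_i)|\ge(1-\rho)|U_i|$.

A vertex of $X_i\cap U_i$ has degree at least $p$ in $J_i$, and every neighbor of $u$ in $X_i$ is a neighbor of $u$ in $J_i$. This gives both items.
\end{proof}

\subsection{A dual solution}

We compute values $z_u\ge0$, initially zero, one layer at a time. The \emph{load} and the \emph{price} of a vertex $v$ are
\[
\lambda(v)=\sum_{i:\,v\in X_i}z(N[v]\cap L_i)\qquad\text{and}\qquad\omega(v)=1-\lambda(v)/p.
\]
The price of $v$ starts at $1$, never increases, and is final once $v$ has left the sets $X_i$. We call $v$ \emph{saturated} if its current price is at most $\theta$.

Stage $i$, for $i=1,\dots,T$, proceeds as follows.
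\begin{itemize}
\item Every $u\in L_i$ chooses a vertex $s(u)\in N[u]\setminus X_i$ of minimum price, and lets $\pi_u$ be this price. If $N[u]\subseteq X_i$, then $\pi_u=\infty$.
\item In synchronous steps, every $u\in L_i$ with $z_u<\pi_u$ and with no saturated vertex in $N[u]\cap X_i$ increases $z_u$ by $\min\{\theta/\Delta,\pi_u-z_u\}$.
\end{itemize}
A price decreases only while it exceeds $\theta$, and then by at most $\theta/p$ per step. So prices stay positive. It follows that $z_u\le p$: either $\pi_u\le1$, or $u\in X_i$ and $z_u\le\lambda(u)$. Hence each stage ends after $\Oof(p\Delta/\theta)$ steps. At its end, every $u\in L_i$ satisfies
\begin{equation}\label{eq:stop}
N[u]\cap X_i\text{ contains a saturated vertex,}\qquad\text{or}\qquad z_u=\pi_u=\omega(s(u)).
\end{equation}
We write $\omega_i$ for the prices at the beginning of stage $i$. From now on, $z$, $\lambda$ and $\omega=\omega_{T+1}$ denote the final values. The vertices of $U_{T+1}$ keep $z_u=0$.

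\begin{lemma}\label{lem:dual}
We have $z(N[v])\le p$ for every $v\in V$. Consequently, $z(R)\le p\,\gf(G)$.
\end{lemma}

\begin{proof}
If $v\in X_T$, then $z(N[v])=\lambda(v)\le p$. Otherwise let $i$ be minimal with $v\notin X_i$. The layers before $L_i$ contribute exactly $\lambda(v)$ to $z(N[v])$. There are at most $p$ vertices $u\in N[v]\cap U_i$, and each of them has $z_u\le\omega(v)$ by the choice of $\pi_u$. Thus $z(N[v])\le\lambda(v)+p\,\omega(v)=p$.

For an optimal fractional dominating set $x$ we obtain
\[
z(R)\le\sum_uz_u\,x(N[u])=\sum_vx_v\,z(N[v])\le p\,\gf(G).\qedhere
\]
\end{proof}

\section{Phase 3: The exact ratio}\label{sec:even}

In this section we assume that $d<k+1/2$, that is, $q=2k$. We choose
\[
\theta=\frac1{4p},\qquad\ell=4p^2,\qquad\xi=\frac1{12p}.
\]
This fixes $\Delta$. The number $T$ of stages is chosen in Lemma~\ref{lem:leftover}.

Let $H$ be the set of all saturated vertices. By \eqref{eq:stop},
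\begin{equation}\label{eq:unsat}
z_u=\omega(s(u))>\theta\qquad\text{for all }u\in(R\setminus U_{T+1})\setminus N[H].
\end{equation}
We start with $D=H$. For $i=T,T-1,\dots,1$, all vertices $u\in L_i$ that are not yet dominated by $D$ simultaneously add $s(u)$ to $D$. Let $P$ be the set of vertices $u$ that do so. In the end, $D$ dominates $R\setminus U_{T+1}$.

A vertex of $P$ spends its whole value $z_u$ on $s(u)$. Every other vertex of a layer pays $z_u/p$ to at most $2k=p-1$ vertices of $D$, and so saves a part of its value. We therefore put
\[
Y=z(R\setminus P).
\]

\begin{lemma}\label{lem:saving}
We have $\lambda(D)\le2kY$, $|H|\le2Y$ and $|D|\le z(R)-Y/(2p)$.
\end{lemma}

\begin{proof}
Let $u\in P\cap L_i$. When $u$ is considered, $N[u]$ contains no vertex of $D$. Every vertex added at that time or later lies outside some $X_j$ with $j\le i$, and hence outside $X_i$. So $N[u]\cap X_i\cap D=\emptyset$ for the final set $D$. By Lemma~\ref{lem:layers},
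\[
\lambda(D)=\sum_{i=1}^T\sum_{u\in L_i}z_u\,|N[u]\cap X_i\cap D|\le2kY.
\]
Each vertex of $H$ has load at least $(1-\theta)p\ge k$, so $|H|\le2Y$. Finally, by \eqref{eq:unsat},
\[
|D|=\omega(D)+\frac{\lambda(D)}p\le\theta|H|+z(P)+\frac{2k}pY=z(R)-\frac Yp+\theta|H|\le z(R)-\frac Y{2p}.\qedhere
\]
\end{proof}

The saving may be tiny compared with $\gf(G)$, and on powers of paths it can be zero. However, every vertex of the second layer lies close to a place where something is saved. This lets us pay for the vertices that were never peeled.

\begin{lemma}\label{lem:leftover}
There is a constant $T$, depending only on $d$ and $\Delta$, for which $|U_{T+1}|\le Y/(4p)$.
\end{lemma}

\begin{proof}
Let $u\in L_2$. We first find a vertex $v\in N[u]\cap(X_1\setminus X_2)$. If $u\in X_1$, we take $v=u$, since $u\notin X_2$ by Lemma~\ref{lem:layers}. If $u\notin X_1$, then $u$ has more than $2k$ neighbors in $X_1$, because $u\notin L_1$, and at most $2k$ of them lie in $X_2$. So $v$ exists in both cases. As $v$ left the set $X_1$, there is a vertex $u'\in N[v]\cap L_1$. We fix such $v$ and $u'$ for each $u$, and count the vertices $u$ in four cases.
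\begin{enumerate}
\item At most $\Delta|H|$ vertices $u$ lie in $N[H]$.
\item At most $2k\Delta^2|H|$ vertices $u$ have $u'\in N[H]$. Indeed, there are at most $\Delta|H|$ choices for $u'$, then at most $2k$ for $v\in N[u']\cap X_1$, and then at most $\Delta$ for $u$.
\item If $u\notin N[H]$ and $u\notin P$, then $z_u>\theta$ by \eqref{eq:unsat}. There are at most $Y/\theta$ such vertices.
\item Suppose that $u'\notin N[H]$ and $u\in P$. Then $\lambda(v)\ge z_{u'}>\theta$. Since $v\in N[u]\setminus X_2$, we have $\omega(s(u))\le\omega(v)$, and so $\lambda(s(u))>\theta$. Thus $u$ is dominated by a vertex of $D$ whose load exceeds $\theta$. There are at most $\Delta\lambda(D)/\theta$ such vertices $u$.
\end{enumerate}
By Lemma~\ref{lem:saving} we get $|L_2|\le C'Y$, where $C'=2\Delta+4k\Delta^2+(1+2k\Delta)/\theta$ does not depend on $T$. Lemma~\ref{lem:layers} now gives
\[
|U_{T+1}|\le\rho^{T-1}|U_2|\le\frac{\rho^{T-1}}{1-\rho}\,|L_2|\le\frac{\rho^{T-1}C'}{1-\rho}\,Y,
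\]
and it suffices to take $T$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $H'=H\cup U_{T+1}$, so that $|H'|\le3Y$. Every vertex $u\in R\setminus N[H']$ has $z_u>\theta$ by \eqref{eq:unsat}. By Lemma~\ref{lem:dual}, each closed neighborhood contains at most $p/\theta=\ell$ of these vertices. We may therefore apply Lemma~\ref{lem:core} to $H'$, and obtain a set $H^+$ of size at most $3\xi Y=Y/(4p)$.

The set $D\cup U_{T+1}$ contains $H'$ and dominates $R$. Hence $D\cup U_{T+1}\cup H^+$ dominates $G$. By Lemmas~\ref{lem:saving}, \ref{lem:leftover} and~\ref{lem:dual}, its size is at most
\[
z(R)-\frac Y{2p}+\frac Y{4p}+\frac Y{4p}=z(R)\le p\,\gf(G).
\]
The number of rounds depends only on $c$ and $d$.
\end{proof}

\section{Alternative Phase 3: Odd degrees}\label{sec:odd}

We now assume that $k+1/2\le d<k+1$, that is, $q=p$. A vertex of $L_i$ may now have $p+1$ dominators in $X_i$, which is one more than it can pay for. If all of them are selected, then the vertex itself is redundant. Since $p$ is odd, we can break the symmetry between adjacent redundant vertices.

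\begin{lemma}\label{lem:prune}
Let $Z$ be a set of vertices of degree exactly $p$ in a graph $J$, where $p$ is odd. In a number of rounds depending only on $p$, we can compute a set $I\subseteq Z$ that dominates $Z$, such that every vertex of $I$ has a neighbor in $J$ outside $I$.
\end{lemma}

\begin{proof}
Attach new leaves to $J[Z]$ until every vertex of $Z$ has degree $p$. Each leaf is simulated by its neighbor. All degrees are now odd, and we color the graph by Lemma~\ref{lem:NS}. Let $I$ consist of the black vertices of $Z$ and of the white vertices of $Z$ that have no black neighbor in $Z$. Clearly $I$ dominates $Z$.

A white vertex of $I$ is adjacent to a black leaf, so it has a neighbor in $J-Z$. A black vertex of $I$ is adjacent either to a leaf, with the same conclusion, or to a white vertex of $Z$, which is then not in $I$.
\end{proof}

Choose $0<\xi\le1$ with $(1+\xi)(p+\xi)\le p+\e$, and let $\ell=0$. This fixes $\Delta$. Let $\theta=\xi/(2\Delta)$, and choose $T$ with $\rho^T\le\theta$. Put $D_{T+1}=\emptyset$. For $i=T,\dots,1$ we obtain $D_i$ from $D_{i+1}$ in three steps.
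\begin{enumerate}
\item Every $u\in L_i$ for which some $v\in N[u]\cap X_i$ has $\omega_{i+1}(v)\le\theta$ adds one such vertex $v$.
\item Every $u\in L_i$ that is still not dominated adds $s(u)$. Let $P_i$ be the set of these vertices $u$.
\item Let $Z$ be the set of all $u\in L_i$ such that $p+1$ vertices of $N[u]\cap X_i$ are currently selected. Apply Lemma~\ref{lem:prune} to $Z$ in $J_i$, and remove the resulting set $I$.
\end{enumerate}
By Lemma~\ref{lem:layers}, every vertex of $Z$ lies in $X_i$ and has degree $p$ in $J_i$, and its whole closed neighborhood in $J_i$ is selected before the removal. In particular, the third step is well defined.

\begin{lemma}\label{lem:unwind}
The set $D_i$ dominates $U_i\setminus U_{T+1}$, and
\[
\omega_i(D_i)\le\omega_{i+1}(D_{i+1})+z(L_i)+\theta|L_i|.
\]
\end{lemma}

\begin{proof}
By downward induction and \eqref{eq:stop}, the selected set dominates $U_i\setminus U_{T+1}$ after the second step. Suppose that $u\in U_i$ lies in $N[v]$ for some $v\in I$. Then $u$ belongs to the closed neighborhood of $v$ in $J_i$, so $u$ is itself selected. If $u\notin I$, it stays selected. If $u\in I$, it has a neighbor in $J_i$ outside $I$, and this neighbor stays selected. This proves the first claim.

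By \eqref{eq:stop}, every $u\in P_i$ has $\omega_{i+1}(s(u))=z_u$. Therefore
\[
\omega_{i+1}(D_i)\le\omega_{i+1}(D_{i+1})+\theta|L_i|+z(P_i).
\]
Since $I$ dominates $Z$ in $J_i$, we have $|N[u]\cap X_i\cap D_i|\le p$ for all $u\in L_i$. For $u\in P_i$ this intersection is empty, because the second step adds no vertex of $X_i$. Hence
\[
\omega_i(D_i)-\omega_{i+1}(D_i)=\frac1p\sum_{u\in L_i}z_u\,|N[u]\cap X_i\cap D_i|\le z(L_i\setminus P_i).
\]
Adding the two inequalities proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The set $H=D_1\cup U_{T+1}$ dominates $R$. We sum the inequality of Lemma~\ref{lem:unwind} over all $i$ and use $\omega_1\equiv1$. Together with Lemmas~\ref{lem:layers}, \ref{lem:dual} and~\ref{lem:core}, this gives
\[
|H|\le z(R)+\theta|R|+\rho^T|R|\le(p+\xi)\gf(G).
\]
By Lemma~\ref{lem:core}, the set $H\cup H^+$ dominates $G$. Its size is at most $(1+\xi)|H|\le(p+\e)\gf(G)$.
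\end{proof}

\section{Weighted graphs}

For arbitrary weights we run the primal-dual algorithm of Dory et al.~\cite{DGI} on the family $\Kk$. Lemma~\ref{lem:kernel} takes the place of their bound on the maximum degree.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $p=2k+1$, and choose $0<\eta\le1/4$ with $p(1+3\eta)/(1-3\eta)\le p+\e$. We use Lemma~\ref{lem:kernel} with $r=1$, $U=V$ and $K\ge\max\{b(b+b^3/\eta^2),(k+1)^2\}$. For the analysis, fix an orientation of $G$ with out-degree at most $k$, which exists by Hakimi's theorem~\cite{Hakimi}.

We first show that $|S|\le k$ for every $S\in\Kk$ that is not a closed neighborhood. For such a set, every $u\in U(S)$ has a dominator outside $S$. As $S$ is forced, $|U(S)|>K\ge(k+1)^2$. If $S$ had a subset $S'$ of size $k+1$, then every vertex of $U(S)\setminus S'$ would be an out-neighbor of a vertex of $S'$. This would give $|U(S)|\le(k+1)+k(k+1)=(k+1)^2$, a contradiction.

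For each $S\in\Kk$ that is a closed neighborhood, fix a vertex $u_S$ with $N[u_S]=S$. We assign an incidence $v\in S$ to $v$ if $u_S$ is defined and is equal to $v$ or to an out-neighbor of $v$. We assign all other incidences to $S$. Then every vertex receives at most $k+1$ incidences, and every set receives at most $k$.

The algorithm starts with $H=\emptyset$ and $t=1/W$, and repeats the following steps.
\begin{enumerate}
\item Every $S\in\Kk$ disjoint from $H$ sets $z_S=t\,m(S)$.
\item Every vertex $v$ with $\sum_{S\ni v}z_S\ge p\,w(v)/(1+\eta)$ joins $H$.
\item If $t=1$, stop. Otherwise replace $t$ by $\min\{1,(1+\eta)t\}$.
\end{enumerate}
The output consists of $H$ and of one cheapest vertex of every $S\in\Kk$ disjoint from $H$. It meets all members of $\Kk$, so it dominates $G$. The algorithm takes $\Oof(\eta^{-1}\log W)$ rounds.

The inequality $\sum_{S\ni v}z_S\le p\,w(v)$ holds initially by Lemma~\ref{lem:kernel}, and each iteration preserves it. With the vector $y$ of that lemma we obtain
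\[
z(\Kk)\le\sum_{S\in\Kk}z_S\,y(S)\le p\,w(y)\le p(1+3\eta)\gf^1(G,w).
\]
Let $\Kk'$ be the family of members of $\Kk$ that meet $H$. We have $z_S\le m(S)\le w(v)$ whenever $v\in S$, so our assignment of incidences gives
\[
(1-\eta)p\,w(H)\le\sum_{v\in H}\sum_{S\ni v}z_S\le(k+1)\,w(H)+k\,z(\Kk').
\]
As $p\le3k$, this yields $w(H)\le z(\Kk')/(1-3\eta)$. Every $S\in\Kk\setminus\Kk'$ has $z_S=m(S)$. So the output has weight at most $z(\Kk)/(1-3\eta)\le(p+\e)\gf^1(G,w)$.
\end{proof}

\section{Conclusion}

For graphs with $\nabla_0\le d$ and sufficiently large but bounded $\wcol_2$, the infimum of the ratios of deterministic constant-round algorithms is $2\lfloor d\rfloor+1$, for every real $d\ge1$. We showed that the infimum is attained when $d-\lfloor d\rfloor<1/2$. This includes all integer densities, and so settles the optimal constant in the main theorem of Heydt et al.

We did not decide whether the infimum is also attained when $d-\lfloor d\rfloor\ge1/2$. In that range a peeled vertex may spend its whole dual value, so the saving of Section~\ref{sec:even} is not available. For arbitrary weights, the optimal constant remains open at non-integer densities. Finally, the constant of Theorem~\ref{thm:distance} is doubly exponential in $rc$, and it would be interesting to know whether a polynomial bound is possible.

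\end{document}
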